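\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\title{Hamiltonian Cycles and Fillings in Simplicial Complexes:\\ A Short Proof by Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An acyclic $d$-chain on $n$ vertices has at most $\binom{n-1}{d}$ simplices. Mathew, Newman, Rabinovich and Rajendraprasad proved that, over $\F_2$ and over $\Q$, every nonzero $(d-1)$-cycle bounds an acyclic chain that misses this bound by $O(n^{d-3})$ when $d\ge3$, and they settled the case $d=2$.

We give a short proof of these results that uses no computer verification. It also removes the error term, as they conjectured: for fixed $d$ and large $n$ the bound is attained, except over $\F_2$ when parity forbids it, and then it is missed by $1$. In particular, for large $n$, Hamiltonian $d$-cycles always exist over $\Q$, and they exist over $\F_2$ if and only if $d$ or $\binom{n-1}{d}$ is odd.
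\end{abstract}

\section{Introduction}
The boundary operator gives a meaning to forests, spanning trees and simple cycles in every dimension; the study of the resulting hypertrees goes back to Kalai~\cite{Kalai}. This paper concerns the size of the largest simple cycle, and the filling problem that lies behind it.

Graphs over $\F_2$ are the model case. Any nonempty set of vertices of even size is the set of odd-degree vertices of a spanning tree. If the set is a pair, the tree is a Hamiltonian path, and one more edge closes it into a Hamiltonian cycle. In dimension $d$ the even set becomes a $(d-1)$-cycle $Z$, and the tree becomes an \emph{acyclic filling} of $Z$, that is, a $d$-chain with boundary $Z$ whose support carries no cycle. On $n$ vertices such a chain has at most $r(n,d)=\binom{n-1}{d}$ simplices. The shortfall is its \emph{deficit}, and a filling of deficit $0$ is \emph{Hamiltonian}. A Hamiltonian filling of the boundary of a simplex closes up into a \emph{Hamiltonian $d$-cycle}, a simple cycle of size $r(n,d)+1$.

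Linial, Newman, Peled and Rabinovich~\cite[Section 7]{LNPR} asked when such cycles exist. Mathew, Newman, Rabinovich and Rajendraprasad~\cite{MNRR15} answered this for $d=2$ over $\F_2$, and constructed fillings of deficit $O(n^{d-2})$ in general. Their main result in~\cite{MNRR} settles $d=2$ over both $\F_2$ and $\Q$, and gives deficit $O(n^{d-3})$ for $d\ge3$. They also found Hamiltonian $3$-cycles for infinitely many $n$. The construction removes one vertex at a time. Its hard part is dimension $3$ over $\F_2$, where degree parities are followed through several levels of the recursion, in three cases, starting from a base case checked by computer. The rationals are handled by a parallel induction with its own base cases.

We prove their theorem by one induction on $d$, which needs no base case in $n$ and gives deficit at most $1$ in every dimension. We keep their removal of vertices, but plant \emph{switches} along the way. A switch is a small piece of the filling that can be flipped, changing the boundary by a known cycle and disturbing nothing else. At most two switches per vertex keep the process going, and one more is saved for later. When only a bounded set of vertices remains, we complete the hypertree arbitrarily, and use the saved switches to cancel the error in its boundary. The same bound over $\Q$ follows by reduction modulo $2$.

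A word on sources. The coning step (Claim~\ref{cl:cone} and equation~\eqref{eq:step}) and the induction on $n$ for $d=2$ come from~\cite{MNRR15,MNRR}. Passing from $\F_2$ to $\Q$ is standard, and is noted for simple cycles in~\cite[Section 5]{MNRR15}. Saving flexible pieces to repair a final error is the idea of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. In graphs, our flip is the familiar $2$-opt move on a path. Everything we use beyond elementary linear algebra is proved below.

\subsection{Terminology and Preliminaries}
{\bf Chains, cones and links.}
Let $V$ be a set of $n$ vertices, and let $[n]=\{1,\dots,n\}$. An oriented $k$-simplex is written as a word of $k+1$ distinct vertices, which changes sign under a transposition. The empty word is the $(-1)$-simplex, and is the boundary of every vertex. For a chain $C$, we write $|C|$ for the number of simplices in its support and $V(C)$ for the set of their vertices. We say that $C$ is \emph{on} $U$ if $V(C)\subseteq U$. Over $\F_2$, chains are identified with their supports.

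For $v\notin V(C)$, the \emph{cone} $vC$ satisfies $\partial(vC)=C-v\,\partial C$. Given a vertex $v$, any chain can be written uniquely as $vL+R$ with $L$ and $R$ on $V\setminus\{v\}$; here $L$ is its \emph{link} at $v$. If $Z=vL+R$ is a cycle, then $\partial L=0$ and $\partial R=-L$, so that $Z=\partial(vR)$.

\medskip\noindent
{\bf Forests and hypertrees.}
A \emph{$d$-forest} is a set of $d$-simplices that supports no nonzero cycle, and a chain is \emph{acyclic} if its support is a forest. A nonzero cycle is \emph{simple} if every proper subset of its support is a forest. A \emph{$d$-hypertree on $V$} is a maximal $d$-forest on $V$. The \emph{star} at $v$ consists of all $d$-simplices on $V$ that contain $v$. It is a forest, and by the last paragraph it supports a filling of every $(d-1)$-cycle. Hence the hypertrees are the forests of size $r(n,d)$, or equivalently, the sets of simplices whose boundaries form a basis of the space of $(d-1)$-cycles on $V$. The deficit of a forest $F$ on $V$ is $r(n,d)-|F|$.

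\begin{claim}\label{cl:cone}
Let $F$ be a $d$-forest and $G$ a $(d-1)$-forest, both on $V\setminus\{v\}$. Then $F\cup vG$ is a $d$-forest on $V$, and its deficit is the sum of the deficits of $F$ and $G$ on $V\setminus\{v\}$.
\end{claim}
\begin{proof}
A cycle supported on $F\cup vG$ has as its link at $v$ a cycle supported on $G$. So this link is zero, and the cycle is supported on $F$ and is zero too. The deficits add by Pascal's rule.
\end{proof}

\section{Acyclic Fillings of Maximum Size}
Over $\F_2$, every $d$-chain $F$ satisfies
\begin{equation}\label{eq:parity}
|\partial F|\equiv(d+1)\,|F|\pmod 2 .
\end{equation}
The following condition is therefore necessary for a Hamiltonian filling to exist.

\begin{definition}
A $(d-1)$-cycle $Z$ over $\F_2$ is \emph{admissible} on a set of $n$ vertices if $Z\neq0$ and, in case $d$ is even, $|Z|\equiv r(n,d)\pmod2$.
\end{definition}

\begin{theorem}\label{th:main}
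For every $d\ge2$ there is an $n_d$ such that the following holds for every nonzero $(d-1)$-cycle $Z$ on $n\ge n_d$ vertices.
\begin{enumerate}
\item[(a)] Over $\F_2$, $Z$ has a Hamiltonian filling if it is admissible, and an acyclic filling of deficit $1$ otherwise.
\item[(b)] Over $\Q$, $Z$ has a Hamiltonian filling.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:two}
For $d=2$, part (a) holds for all $n\ge3$, and part (b) for all $n\ge6$. Over any field and for all $n\ge3$, every nonzero $1$-cycle has an acyclic filling of deficit at most $1$.
\end{theorem}

For $n<n_d$, any acyclic filling has deficit bounded in terms of $d$. So these theorems contain Theorems 2.3 and 2.4 of~\cite{MNRR}, with $O(1)$ in place of $O(n^{d-3})$. Theorem~\ref{th:main} is also the assertion of their Conjecture 2.2 for $d\ge2$. Its proof does not depend on Theorem~\ref{th:two}.

Both proofs use the following step, which we call \emph{eliminating} a vertex $v$. Let $Z=vL+R$ be a cycle, and let $G$ be a Hamiltonian filling of $L$ on $V\setminus\{v\}$. The \emph{residual cycle}
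\begin{equation}\label{eq:step}
Z'=Z+\partial(vG)=R+G
\end{equation}
is on $V\setminus\{v\}$. If $F'$ is an acyclic filling of $Z'$ on $V\setminus\{v\}$, then by Claim~\ref{cl:cone}, $F'-vG$ is an acyclic filling of $Z$ with the same deficit.

\begin{claim}\label{cl:tree}
Over any field, a nonzero $0$-cycle $L$ on a set $U$ has a Hamiltonian filling. If $|U|\ge4$, it has at least two.
\end{claim}
\begin{proof}
Fix $c\in V(L)$ and write $L=\sum_a\lambda_a(a-c)$, where $a$ ranges over $V(L)\setminus\{c\}$. The chain $\sum_a\lambda_a\,ca$ fills $L$. Subdivide one of its edges by all the vertices of $U\setminus V(L)$, keeping the coefficient. This is a Hamiltonian filling. Let $|U|\ge4$. To obtain a second one, change $c$ if $|V(L)|\ge3$, and reorder the subdividing vertices if $|V(L)|=2$.
\end{proof}

\subsection{Dimension two}\label{sec:two}
\begin{proof}[Proof of Theorem~\ref{th:two}]
The case $n=3$ is trivial. For $n=4$, orient the triangles $\sigma_1,\dots,\sigma_4$ so that their sum is a cycle. The fillings of a nonzero cycle $Z$ are then the chains $\sum_i(a_i-t)\sigma_i$, where $t$ is arbitrary and the $a_i$ are fixed and not all equal. Let $t$ be a least frequent value among the $a_i$. The filling is acyclic, and it is Hamiltonian unless the $a_i$ form two equal pairs. In that case the deficit is $1$, and $Z$ is a multiple of a quadrilateral.

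For $n\ge5$, eliminate any vertex of $Z$. Claim~\ref{cl:tree} offers two choices of $G$, and at least one makes the residual cycle nonzero. By induction, deficit at most $1$ is achieved for all $n$. Over $\F_2$, \eqref{eq:parity} determines the parity of the deficit, which gives (a). Over $\Q$, the same step reduces (b) to $n=6$, which is done in the Appendix.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\subsection{Switching over $\F_2$}
The induction on $d$ works for a stronger statement, in which a bounded part of the filling is prescribed.

\begin{theorem}\label{th:ext}
Fix $d\ge2$ and $s\ge0$, and let $n$ be large enough. Let $H$ be a $d$-forest over $\F_2$ on a set $S\subseteq V$ with $|S|\le s$. Then every admissible $(d-1)$-cycle $Z$ that has a vertex outside $S$ has a Hamiltonian filling containing $H$.
\end{theorem}

This implies Theorem~\ref{th:main}(a). If $Z$ is admissible, take $S=\emptyset$. Otherwise $d$ is even. Choose a $d$-simplex $\rho$ that misses some vertex of $Z$. Then $Z+\partial\rho$ is admissible and has a Hamiltonian filling containing $\rho$, and we delete $\rho$ from it.

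\begin{definition}
For $k\ge1$, a \emph{$k$-switch} is a $k$-cycle of the form
\[
D=x\,\partial\sigma+y\,\partial\sigma=\partial(x\sigma)+\partial(y\sigma),
\]
where $\sigma$ is a $k$-simplex and the \emph{poles} $x,y$ are two vertices outside $\sigma$. A $k$-hypertree $G$ \emph{carries} $D$ if both $G$ and $G+D$ restrict to hypertrees on $V(D)$. To \emph{flip} $D$ is to replace $G$ by $G+D$.
\end{definition}

A $k$-switch has $k+3$ vertices, and a $1$-switch is a quadrilateral. The stars on $V(D)$ at $x$ and at $y$ differ exactly by $D$, so a hypertree containing either of them carries $D$. A flip exchanges two bases of the space of $(k-1)$-cycles on $V(D)$. Hence it turns $G$ into a hypertree with the same boundary. Carried switches that pairwise share fewer than $k$ vertices can be flipped independently, since a flip does not affect the restriction of $G$ to the vertices of another such switch.

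We need two facts: switches generate all cycles of even size, and they can be planted where we wish.

\begin{claim}\label{cl:span}
If $|W|\ge k+3$, then every $k$-cycle $E$ on $W$ of even size is a sum of $k$-switches on $W$.
\end{claim}
\begin{proof}
$E$ has a filling on $W$ of even size. For odd $k$, any filling will do, by~\eqref{eq:parity}. For even $k$, the parity of a filling can be changed by adding the boundary of a $(k+2)$-simplex. Now pair up the simplices of this filling. For each pair $\rho,\rho'$, pass from $\rho$ to $\rho'$ by replacing one vertex at a time. This writes $\partial\rho+\partial\rho'$ as a sum of switches.
\end{proof}

\begin{lemma}\label{lem:plant}
Let $k\ge1$, and if $k\ge2$ assume Theorem~\ref{th:ext} in dimension $k$. Let $|U|$ be large enough in terms of $k$. Consider at most three $k$-switches $D_i$ on $U$, any two sharing fewer than $k$ vertices. Then every admissible $(k-1)$-cycle $L$ on $U$ with a vertex outside all the $D_i$ has a Hamiltonian filling that carries every $D_i$. For $k\ge2$, the filling can be chosen to contain the star on each $V(D_i)$ at a prescribed pole.
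\end{lemma}
\begin{proof}
For $k\ge2$, no two of these stars have a common $(k-1)$-face. So their union is a forest, and Theorem~\ref{th:ext} applies to it.

For $k=1$, the $D_i$ are disjoint quadrilaterals. Contract each $V(D_i)$ to a point. The image of $L$ is a nonzero $0$-cycle, so by Claim~\ref{cl:tree} it bounds a spanning tree of the contracted set. Lift the edges of this tree to a set $T$ of edges on $U$. Then $L+\partial T=\sum_iY_i$, where $Y_i$ is an even subset of $V(D_i)$.

Some edge of $T$ has an end $u\in V(D_i)$, and moving this end to $u'\in V(D_i)$ replaces $Y_i$ by $Y_i+u+u'$. The odd set $Y_i+u$ contains exactly one vertex of one diagonal of $D_i$, and both or neither of the other diagonal. So for a suitable $u'$ the set $Y_i$ becomes a diagonal, say $\{a,b\}$. Let $\{x,y\}$ be the other diagonal, and add the path $a,x,y,b$ to $T$. Doing this for each $i$ gives a spanning tree with boundary $L$. It carries $D_i$, since adding $D_i$ turns the path $a,x,y,b$ into $a,y,x,b$.
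\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
We use induction on $d$, so Lemma~\ref{lem:plant} is available for $k=d-1$. All switches below are $k$-switches. Fix $m\ge s+4d+7$ so that the lemma holds whenever $|U|\ge m$.

Label $V$ as $[n]$ so that $n\in V(Z)\setminus S$, and so that $W=[m]$ contains $S$ and a vertex $z_n$ of the link of $Z$ at $n$. To each $v\in\{m+1,\dots,n\}$ assign a switch $A_v$ on $W$, in such a way that $A_n$ avoids $S\cup\{z_n\}$, and every switch on $W$ occurs as $A_v$ for some $v<n$. This is possible for large $n$.

Call a $(d-1)$-cycle on $[v]$ \emph{ready} if its link at $v$ is admissible on $[v-1]$ and has a vertex $z_v\in W\setminus V(A_v)$. In Steps 1 and 2 we assume that $Z$ is ready. These steps work for any forest $H$ on $W$.

\medskip\noindent
{\bf Step 1: eliminating the vertices outside $W$.}
Put $Z_n=Z$. For $v=n,\dots,m+1$ we choose a Hamiltonian filling $G_v$, on $[v-1]$, of the link of $Z_v$ at $v$, and pass to the residual cycle $Z_{v-1}=Z_v+\partial(vG_v)$. We require that $G_v$ carry $A_v$, and that $Z_{v-1}$ be ready if $v-1>m$. The main point is that flipping a switch $D$ in $G_v$ adds to $Z_{v-1}$ exactly
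\begin{equation}\label{eq:flip}
\partial(vD)=D .
\end{equation}

For $v=m+1$, Lemma~\ref{lem:plant} gives $G_v$ at once. For $v>m+1$, choose a switch $P$ and, if $d$ is odd, a second switch $Q$. Both have $v-1$ as a pole. Their other vertices are all distinct, lie in $W$, and avoid $V(A_v)\cup V(A_{v-1})\cup\{z_v\}$; there is room since $m\ge4d+7$. As $k\ge2$ whenever $Q$ is present, the lemma gives a filling $G_v$ that carries $A_v$, $P$ and $Q$.

Fix a simplex of $P$ containing $v-1$. By flipping $P$ if necessary, make it belong to $Z_{v-1}$. Any other vertex of this simplex can then serve as $z_{v-1}$. For even $d$, this already makes $Z_{v-1}$ ready. For odd $d$, the link at $v-1$ must also have the right parity. Flipping $Q$ changes that parity, because the link of $Q$ at $v-1$ has $d$ simplices, and it does not affect the fixed simplex. So $Z_{v-1}$ can be made ready in this case too.

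\medskip\noindent
{\bf Step 2: cancelling the error.}
Extend $H$ to any $d$-hypertree $T$ on $W$. By Claim~\ref{cl:cone},
\[
F=T+\sum_{v=m+1}^{n}vG_v
\]
is a hypertree on $[n]$ containing $H$. The error $E=Z+\partial F=Z_m+\partial T$ is a $k$-cycle on $W$. Its size is even by~\eqref{eq:parity}: for odd $d$ because $E$ is a boundary, and for even $d$ because $Z$ is admissible. By Claim~\ref{cl:span}, $E=\sum_{v\in I}A_v$ for some $I\subseteq\{m+1,\dots,n-1\}$. Flip $A_v$ in $G_v$ for each $v\in I$, and change nothing else. Every $G_v$ remains a hypertree, so $F$ remains a hypertree containing $H$. By~\eqref{eq:flip}, its boundary is now $Z$.

\medskip\noindent
{\bf Step 3: if $Z$ is not ready.}
By the choice of $z_n$ and $A_n$, this happens only if $d$ is odd and the link of $Z$ at $n$ has the wrong parity. Write $A_n=x\,\partial\sigma+y\,\partial\sigma$, and put
\[
Z^*=Z+\partial(n\sigma)+\partial(x\sigma).
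\]
The link at $n$ has changed by $\partial\sigma$, which has odd size and avoids $z_n$. So $Z^*$ is ready, and it is admissible since $d$ is odd. Apply Steps 1 and 2 to $Z^*$ and the forest $H\cup\{x\sigma\}$, choosing $G_n$ to contain the star on $V(A_n)$ at $x$. Since $A_n$ is never flipped, the resulting Hamiltonian filling $F^*$ of $Z^*$ contains both $x\sigma$ and $nx\,\partial\sigma$. These are all the facets of the simplex $nx\sigma$ other than $n\sigma$. Hence exchanging $x\sigma$ for $n\sigma$ in $F^*$ gives another hypertree. It contains $H$, and its boundary is $Z$.
\end{proof}

\subsection{From $\F_2$ to $\Q$}
Scale the rational cycle $Z$ so that its coefficients are coprime integers. Its reduction $\bar Z$ modulo $2$ is then nonzero.

\begin{claim}\label{cl:lift}
A $d$-hypertree $T$ over $\F_2$ is a hypertree over $\Q$. It supports an integer chain $F$ such that $\partial F=qZ$ with $q$ odd. In particular, $F$ reduces modulo $2$ to the filling of $\bar Z$ supported on $T$.
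\end{claim}
\begin{proof}
A nonzero rational cycle supported on $T$, scaled to have coprime integer coefficients, would reduce to a nonzero cycle over $\F_2$. So $T$ is a forest over $\Q$, and it has the size of a hypertree. Write $qZ=\partial F$ with $F$ supported on $T$, where $q\neq0$ and the coefficients of $F$ are integers with no common factor. If $q$ were even, $F$ would reduce to a nonzero cycle supported on $T$.
\end{proof}

Odd numbers are nonzero, so every acyclic filling of $\bar Z$ yields an acyclic filling of $Z$ that is at least as large. Thus deficit at most $1$ is achieved over $\Q$ too, and the proof of the bound of~\cite{MNRR} for $d\ge3$ is complete. To gain the last simplex we insert a M\"obius band. For $d=2$, this creates the six-vertex projective plane, the standard example of a hypertree over $\Q$ that is not one over $\F_2$.

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
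If $\bar Z$ is admissible, apply part (a) and Claim~\ref{cl:lift}. Otherwise $d$ is even. Choose a set $S$ that misses a vertex of $\bar Z$, and consists of a vertex $e$, five vertices $u_i$ $(i\in\Z/5)$, and the $d-2$ vertices of a simplex $\pi$. Put
\[
\mu_i=u_iu_{i+1}u_{i+2}\pi,\qquad \tau_i=u_iu_{i+1}\pi .
\]
The facets $\tau_i$ and $\tau_{i+1}$ have coefficient $+1$ in $\partial\mu_i$. Call the other facets of $\mu_i$ \emph{outer}; each of them lies in no other $\mu_j$. Fix an outer facet $\tau$.

By Theorem~\ref{th:ext}, the admissible cycle $\bar Z+\partial(e\tau)$ bounds a hypertree $T$ over $\F_2$ that contains the star on $S$ at $e$. Note that $\mu_i\notin T$. Claim~\ref{cl:lift} gives an integer filling $F$ of $qZ$, supported on $T$, whose coefficients are all odd except that of $e\tau$. Let $f_i$ be the coefficient of $e\tau_i$. Consider the fillings
\[
F'=F+\sum_i t_i\,\partial(e\mu_i)=F+\sum_i t_i(\mu_i-e\,\partial\mu_i)
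\]
of $qZ$. All the $e\tau_i$ disappear from $F'$ exactly when $t_{i-1}+t_i=f_i$ for all $i$. This system has the unique solution
\[
t_i=\tfrac12\,(f_{i+1}-f_{i+2}+f_{i+3}-f_{i+4}+f_i)\in\tfrac12+\Z .
\]
With this choice, the $\mu_i$ and the cones over the outer facets, including $e\tau$, have coefficients in $\frac12+\Z$. The remaining coefficients are unchanged. So the support of $F'$ is exactly $T$ with the five $e\tau_i$ replaced by the five $\mu_i$.

This set is a forest over $\Q$. Indeed, since $T$ is a forest, a cycle supported on the set has the form $\sum_i c_i\,\partial(e\mu_i)$. It vanishes on each $e\tau_i$, so $c_{i-1}+c_i=0$ for all $i$, and all $c_i$ are $0$. Hence $F'/q$ is a Hamiltonian filling of $Z$.
\end{proof}

\section{The Largest Simple $d$-Cycles}
The next theorem contains Theorem 4.1 of~\cite{MNRR}. It also gives Hamiltonian $3$-cycles for all large $n$.

\begin{theorem}\label{th:cycles}
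Let $d\ge2$ and let $n$ be large enough. Over $\Q$, there is a Hamiltonian $d$-cycle on $n$ vertices. Over $\F_2$, there is one if and only if $d$ or $r(n,d)$ is odd; otherwise the largest simple $d$-cycle has size $r(n,d)$.

For $d=2$ and all $n\ge4$, there is a simple cycle of size at least $r(n,2)$. A Hamiltonian one exists over $\F_2$ if and only if $n\equiv0,3\pmod4$, and over $\Q$ if and only if $n\ne5$.
\end{theorem}
\begin{proof}
Let $\sigma$ be a $d$-simplex, and $F$ an acyclic filling of $\partial\sigma$ with $|F|>1$. Then $\sigma$ is not in the support of $F$, and $\sigma-F$ is a simple cycle of size $|F|+1$. Over $\F_2$, the cycle $\partial\sigma$ is admissible exactly when $d$ or $r(n,d)$ is odd. If both are even, then by~\eqref{eq:parity} no $d$-cycle has the odd size $r(n,d)+1$. Also, $r(n,2)$ is odd exactly when $n\equiv0,3\pmod4$. Theorems~\ref{th:main} and~\ref{th:two} now give everything except Hamiltonicity over $\Q$ for $d=2$ and $n=4,5$.

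For $n=4$, take the boundary of the tetrahedron. For $n=5$, orient the five tetrahedra $\rho_i$ so that their sum is a cycle. A nonzero $2$-cycle has the form $\sum_ia_i\,\partial\rho_i$, and it contains the triangle $\rho_i\cap\rho_j$ exactly when $a_i\ne a_j$. Replacing $(a_i)$ by the indicator of one of its level sets gives a nonzero cycle on at most $6$ of these triangles. So no simple cycle has size $r(5,2)+1=7$.
\end{proof}

\section{Concluding remarks}
The price of avoiding base cases is a large threshold. In the proof of Theorem~\ref{th:ext}, $n$ must exceed the number of switches on $W$, which is of order $m^{d+2}$, while $m$ is at least the threshold of the previous dimension. In particular, we do not recover the computer-assisted value $n\ge7$ in the additional three-dimensional statements of~\cite{MNRR} (Theorems 3.2 and 3.5 and Corollary 4.2 there). Section 4 of~\cite{MNRR} shows that large deficits do occur when $n$ is close to $d$. It would be interesting to know whether $n_d$ can be taken polynomial in $d$.

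\appendix
\section{Appendix: five and six vertices over $\Q$}
This appendix supplies the explicit threshold $n\ge6$ in Theorem~\ref{th:two}; it is not used for Theorem~\ref{th:main}. We view $1$-cycles as weighted graphs. Triangles and quadrilaterals are directed cycles with unit weights, and their multiples include $0$. By Section~\ref{sec:two}, on four vertices every cycle other than a multiple of a quadrilateral has a Hamiltonian filling.

Suppose that $n\ge5$ and $v$ has degree at least $3$ in $Z=vL+R$. Choose $a,b\in V(L)$ whose coefficients $\alpha,\beta$ have the same sign, a third vertex $e\in V(L)$, and any $c\notin\{v,a,b,e\}$. The $0$-cycle $L-\alpha a-\beta b+(\alpha+\beta)c$ is nonzero at $e$, so it has a Hamiltonian filling $G_0$ on $V\setminus\{v,a,b\}$. Then
\begin{equation}\label{eq:twofill}
G=G_0+\alpha\,ca+\beta\,cb\qquad\text{and}\qquad G'=G_0+\alpha\,ba+(\alpha+\beta)\,cb
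\end{equation}
are Hamiltonian fillings of $L$, and $G'-G=\alpha\,\partial(cba)$.

\medskip\noindent
{\bf $n=5$: every cycle other than a multiple of a triangle has a Hamiltonian filling.}
If some vertex has degree at least $3$, the two residual cycles given by~\eqref{eq:twofill} are distinct and agree on the edges at $e$. On four vertices, a multiple of a quadrilateral is determined by its terms at any one vertex. So one of the two is not such a multiple, and we are done.

Otherwise, up to scaling, $Z$ is the directed cycle through $1,2,3,v$ or through $1,2,3,4,v$. Eliminate $v$ using the path $3,2,4,1$ or $4,2,3,1$, respectively. The residual cycle has three or five edges, so it is not a multiple of a quadrilateral.

\medskip\noindent
{\bf $n=6$: every nonzero cycle has a Hamiltonian filling.}
It suffices to find a residual cycle that is not a multiple of a triangle. If some vertex has degree $2$, with neighbours $a$ and $b$, fill its link along each of the paths $a,x,y,z,b$ and $a,z,y,x,b$. The difference of the two residual cycles has support $K_{2,3}$, which two triangles cannot cover. So one of them will do.

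Otherwise all vertices of $Z$ have degree at least $3$, and we use~\eqref{eq:twofill}. Suppose that both $R+G$ and $R+G'$ are multiples of triangles. Any three distinct triangles are linearly independent, so both are multiples of $\partial(cba)$. Then a leaf $w\ne c$ of $G_0$ has degree $1$ in $R$, and hence degree $1$ or $2$ in $Z$, a contradiction. \qed

\end{document}
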